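\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{R}^{3\times 2}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\X}{\mathsf{X}}

\begin{document}
\title{A singular minimizer with three components in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth, strongly polyconvex integrand on $3\times2$ matrices, with bounded second derivative, for which a Lipschitz but non-differentiable map is the unique minimizer. The only previous planar example for this class has six components. As a consequence, $n=N=2$ is the one pair of dimensions for which everywhere regularity of minimizers of strongly quasiconvex integrals remains undecided. The example persists under $p$-growth for every $p\geq1$. In particular, the partial regularity theorem for $\mathrm{BV}$ minimizers cannot be improved to full regularity for maps from $\R^2$ to $\R^3$.
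\end{abstract}
\maketitle

\section{Introduction}

We ask how few variables and unknowns a quasiconvex variational problem needs in order to have a singular minimizer. Consider the integral
\[
\int_\Omega F(\nabla v)\dd x,\qquad v\colon\Omega\subset\R^n\to\R^N,
\]
where, for some constants $\ell,L>0$, the integrand $F\colon\R^{N\times n}\to\R$ satisfies
\[
\begin{array}{ll}
(\mathrm{H}0)\qquad & F \text{ is } C^\infty,\\[2pt]
(\mathrm{H}1) & |F''(z)|\leq L\ \text{ for all } z,\\[2pt]
(\mathrm{H}2) & z\mapsto F(z)-\ell|z|^2 \text{ is quasiconvex.}
\end{array}
\]
By the theorem of \textsc{Evans} \cite{Evans}, minimizers are smooth off a closed null set. This was extended to natural growth conditions by \textsc{Acerbi \& Fusco} \cite{AF}, and to linear growth by \textsc{Gmeineder \& Kristensen} \cite{GK}. Under the hypotheses above the singular set has Hausdorff dimension less than $n$, see \cite{KM,DKMS}.

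Whether it can be nonempty depends on $n$ and $N$. If $n=1$ or $N=1$, then $F$ is convex and minimizers are smooth. If $n\geq3$ and $N\geq2$, they can be singular even for convex $F$, by the example of \textsc{Mooney \& Savin} \cite{MoSa}. In the plane convexity excludes singularities \cite{Morrey}, and accordingly the introduction of \cite{GK} asserts the necessity of a singular set only for $n\geq3$. The first planar example was found recently by \textsc{Guerra \& Tione} \cite{GT}, with $N=6$. Our main result brings this down to $N=3$.

We call $F\colon\M\to\R$ \emph{strongly polyconvex} if, for some $\ell>0$, $F(z)-\ell|z|^2$ is a convex function of $z$ and its $2\times2$ minors. This implies (H2). Let $R_s$ be the rotation of $\R^3$ through the angle $s$ about the first axis.

\begin{theorem}\label{thm:main}
There exist $\beta,\eps>0$ and a strongly polyconvex integrand $F\colon\M\to\R$ satisfying $\mathrm{(H0)}$ and $\mathrm{(H1)}$ with the following property. Define $u\colon\R^2\to\R^3$ by $u(0)=0$ and
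\begin{equation}\label{defu}
u(re^{i\theta})=r\,R_s\begin{pmatrix}\cos(2\theta-4s)\\ \sin(2\theta-4s)\\ \beta\cos(\theta-2s)\end{pmatrix},\qquad s=\eps\log r .
\end{equation}
Then for every bounded open set $\Omega\subset\R^2$ and every $v\in u+W^{1,2}_0(\Omega,\R^3)$ with $v\neq u$,
\[
\int_\Omega F(\nabla u)\dd x<\int_\Omega F(\nabla v)\dd x .
\]
The map $u$ is Lipschitz, and it is not differentiable at the origin.
\end{theorem}

The last assertion is visible in \eqref{defu}, since $u/r$ is a nonconstant periodic function of $\log r$. Adding trivial components and using \cite{MoSa}, we see that singular minimizers under (H0)--(H2) exist whenever $n,N\geq2$ and $(n,N)\neq(2,2)$. We do not settle the case $n=N=2$. Remark~\ref{rem:two} explains where our construction stops.

Quadratic growth plays no special role. Put $E_p(z)=(1+|z|^2)^{p/2}$.

\begin{theorem}\label{thm:growth}
For each $p\in[1,\infty)$ there exist $G\in C^\infty(\M)$ and $\ell,L>0$ such that $|G|\leq LE_p$, the integrand $G-\ell E_p$ is quasiconvex, and the map \eqref{defu} minimizes $\int G(\nabla v)\dd x$ in its $W^{1,p}$ Dirichlet class on the unit disc. For $p=1$, the integrand $G$ satisfies the hypotheses of \cite[Theorem 1.1]{GK} and $u$ is a $\mathrm{BV}$ minimizer in the sense used there.
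\end{theorem}

We now describe the background of the proof. Choosing the map first and fitting an integrand to it is the method of \textsc{Ne\v{c}as} \cite{Necas}, \textsc{\v{S}ver\'ak \& Yan} \cite{SY} and \cite{MoSa}. In the plane the map cannot be one-homogeneous, by a theorem of \textsc{Phillips} \cite{Phillips}. Logarithmic spirals were proposed as a substitute by Kirchheim and \v{S}ver\'ak, as reported in \cite{GT}. In \cite{GT} the gradient of the spiral lies in a set on which the integrand attains its minimum, so that minimality is a pointwise matter and the work lies in the construction of $F$. Our example is not of this kind, even after a null Lagrangian is subtracted (Remark~\ref{rem:well}). Nor is solving the Euler--Lagrange system enough, since its Lipschitz solutions can be nowhere $C^1$ \cite{MS,Sz}.

The building block is the double covering map $re^{i\theta}\mapsto re^{2i\theta}$. It is an equilibrium of the incompressible Dirichlet energy, with a pressure proportional to $\log r$. It has been studied in elasticity by \textsc{Ball} \cite{Ball}, \textsc{Bauman, Owen \& Phillips} \cite{BOP} and \textsc{Bevan} \cite{Bevan}, who also used Fourier expansions on circles to examine its minimality. A smooth integrand cannot supply an unbounded pressure on a bounded set of matrices. With three components, however, the pressure is a vector, and only its derivative in the direction normal to the plane of the double covering has to be positive. If that plane turns slowly as $r\to0$, the pressure can run round a closed loop. This is the first idea of the proof.

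The second concerns minimality. Since the pressure varies, the polyconvexity inequality leaves a quadratic error of indefinite sign. We have to absorb it although there is no uniform gap, because translating the singularity costs no energy. We therefore compare a competitor with a different translate of $u$ on each annulus, and choose the translate by a maximization. This resembles the modulation method in the stability theory of solitary waves.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains an estimate on circles and an extension lemma. In Section~\ref{sec:constr} we construct the stress and the integrand. Section~\ref{sec:proof} proves minimality, and Section~\ref{sec:ext} proves Theorem~\ref{thm:growth}. All calculations are done by hand.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x=re^{i\theta}$ for points of $\R^2$, $(e_r,e_\theta)$ for the polar frame, $J$ for the rotation of $\R^2$ through $\pi/2$, and $B_r(b)$ for discs, with $B_r=B_r(0)$. The standard basis of $\R^3$ is $e_1,e_2,e_3$, and a dot denotes the Euclidean product of vectors or matrices. For $z\in\M$, let $M(z)\in\R^3$ be the cross product of the columns of $z$. Its entries are the minors of $z$, and $M(z)=ze_r\times ze_\theta$ for every $\theta$. For Lipschitz $\varphi$,
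\begin{equation}\label{area}
\int_{B_r}M(\nabla\varphi)\dd x=\A\bigl(\varphi(re^{i\,\cdot})\bigr),\qquad\text{where}\quad \A(\psi)=\frac12\int_0^{2\pi}\psi\times\psi'\dd\theta .
\end{equation}

\subsection{The double covering}
Put $\nu(\theta)=(\cos2\theta,\sin2\theta,0)$, $V(x)=r\nu(\theta)$ and $\tau(\theta)=\nu(\theta)\otimes e_\theta$. The gradient $\nabla V$ depends only on $\theta$. The complex derivatives of $V_1+iV_2$ are $\frac32e^{i\theta}$ and $-\frac12e^{3i\theta}$. It follows that
\begin{equation}\label{V1}
\partial_\theta\nabla V=-3\tau,\qquad M(\nabla V)=2e_3,
\end{equation}
\begin{equation}\label{V2}
e_3\cdot M\bigl(\nabla V(\theta+t)-\nabla V(\theta)\bigr)=9\sin^2\tfrac t2-\sin^2\tfrac{3t}2\geq8\sin^4\tfrac t2 .
\end{equation}
For a Lipschitz curve $\psi\colon\R/2\pi\mathbb Z\to\R^3$, let $\psi'_\perp$ be the component of $\psi'$ orthogonal to $\nu$. Define $O(\psi)\in\R^2$ by
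\[
O(\psi)\cdot e=\int_0^{2\pi}e_3\cdot(\partial_eV\times\psi')\dd\theta,\qquad e\in\R^2 .
\]

\begin{lemma}\label{circle}
With norms in $L^2(0,2\pi)$ and an absolute constant $c$,
\[
|\A(\psi)|\leq c\|\psi'\|^2,\qquad |e_2\cdot\A(\psi)|\leq c\|\psi'\|\,\|\psi'_\perp\|,
\]
\[
e_3\cdot\A(\psi)\leq\tfrac14\|\psi'\|^2+c\|\psi'_\perp\|^2+c|O(\psi)|^2 .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from Wirtinger's inequality, because $e_2\cdot\A(\psi)=\int\psi_3\psi_1'$ and $|\psi_3'|\leq|\psi'_\perp|$. For the third, write $\zeta=\psi_1+i\psi_2=\sum c_ke^{ik\theta}$. Since $k\leq k^2/2$ for every integer $k\neq1$,
\[
e_3\cdot\A(\psi)=\pi\sum k|c_k|^2\leq\tfrac14\|\psi'\|^2+\tfrac\pi2|c_1|^2 .
\]
Regarding $e$ as a complex number, we have $\partial_e(V_1+iV_2)=\frac32e\,e^{i\theta}-\frac12\bar e\,e^{3i\theta}$. Hence $O(\psi)=3\pi(c_1-\bar c_3)$. The function $\operatorname{Im}(e^{-2i\theta}\zeta')$ is bounded in modulus by $|\psi'_\perp|$, and its first Fourier coefficient is $\frac12(\bar c_1+3c_3)$. We conclude from the identity $4c_1=3(c_1-\bar c_3)+(c_1+3\bar c_3)$.
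\end{proof}

\subsection{Polyconvex extension}
The next lemma is a variant of the extension result in \cite[Section 3]{GT}. It differs in retaining a global lower bound. Let $\T=(\R/2\pi\mathbb Z)^2$.

\begin{lemma}\label{extend}
Let $A,\sigma\colon\T\to\M$, $f\colon\T\to\R$ and $p\colon\T\to\R^3$ be smooth and bounded by $K$. Let $(q_y)_{y\in\T}$ be a smooth family of positive definite quadratic forms on $\M$. Put
\[
P_y(z)=f(y)+\sigma(y)\cdot\xi+p(y)\cdot M(\xi)+q_y(\xi),\qquad \xi=z-A(y),
\]
and suppose that for some $\gamma>0$,
\begin{equation}\label{gap}
P_y(A(y'))\leq f(y')-\gamma\operatorname{dist}(y,y')^2\qquad(y,y'\in\T).
\end{equation}
Then there is a strongly polyconvex $F$ satisfying $\mathrm{(H0)}$ and $\mathrm{(H1)}$ such that, for all $y\in\T$,
\begin{equation}\label{F1}
F(A(y))=f(y)\quad\text{and}\quad F\geq P_y\ \text{ on }\M,
\end{equation}
\begin{equation}\label{F2}
F(z)\geq f(y)+\sigma(y)\cdot\xi+\tilde p\cdot M(\xi)\quad\text{whenever }|z|\geq2K+2,\ |\tilde p|\leq K .
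\end{equation}
\end{lemma}

\begin{proof}
The expression $M(z-A(y))-M(z)$ is affine in $z$. Replace $M(z)$ in $P_y$ by a new variable $m\in\R^3$, and add $\gamma'\bigl(\sqrt{1+|m-M(A(y))|^2}-1\bigr)$. Call the result $\hat P_y(z,m)$. For small $\gamma'>0$, inequality \eqref{gap} holds for $\hat P_y(A(y'),M(A(y')))$ with $\gamma/2$ in place of $\gamma$.

Choose $\ell>0$ with $q_y\geq2\ell|\cdot|^2$ and set $H=\max_y\hat P_y-\ell|z|^2$. This function is locally uniformly convex in $(z,m)$, and $H\leq C(1+|z|^2+|m|)$. At a point of the compact set $S=\{(A(y),M(A(y))):y\in\T\}$ the maximum is attained at a unique $y$ and is nondegenerate. By the implicit function theorem, $H$ is smooth in a neighbourhood $U$ of $S$.

Take $\chi\in C_c^\infty(U,[0,1])$ equal to one near $S$, and an even mollifier $\phi$. Put $H_1=\chi H+(1-\chi)H*\phi$. Then $H_1$ is smooth, $H_1\geq H$, and $H_1=H$ on $S$. If the support of $\phi$ is small, then $H_1$ is convex: it is $C^2$-close to $H$ near $\operatorname{supp}\chi$, and it equals $H*\phi$ elsewhere.

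Let $\max_*$ be a smooth convex function on $\R^2$, nondecreasing in each variable, that is at least the maximum of its arguments and equals it when they differ by at least one. For large $L$,
\[
F(z)=\ell|z|^2+{\max}_*\bigl(H_1(z,M(z)),\,L(|z|^2-K^2-1)\bigr)
\]
has all the stated properties. Indeed, the first argument prevails on $A(\T)$ and the second prevails outside a compact set. Moreover, $F(z)\geq\frac L2|z|^2$ for $|z|\geq2K+2$.
\end{proof}

\section{Construction of the integrand}\label{sec:constr}

\subsection{A loop of null Lagrangians}
Write $R_s=e^{s\Omega_1}$, where $\Omega_1a=e_1\times a$, and put $Q_s=e^{2sJ}$. The group $z\mapsto R_szQ_s^{-1}$ acts isometrically on $\M$ with period $2\pi$, and $M(R_szQ_s^{-1})=R_sM(z)$. Its generator $\X z=\Omega_1z-2zJ$ has the eigenvalues $i(j\pm2)$, $j\in\{-1,0,1\}$, so it is invertible.

For $\beta\geq0$ set $\delta=\beta^2/2$ and $p_0=e_3+\delta e_2$. Let $\Sigma\in\M$ be the matrix for which $(\X\Sigma)\cdot z=\beta(z_{12}-z_{31})$ for all $z$. Define
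\[
L_s(z)=R_sp_0\cdot M(z)+R_s\Sigma Q_s^{-1}\cdot z,\qquad \dot L=\partial_sL_s|_{s=0} .
\]
We have
\begin{equation}\label{pdot}
\Omega_1p_0=\delta e_3-e_2,
\end{equation}
and $e_2\cdot M(z)=z_{31}z_{12}-z_{11}z_{32}$. Therefore
\begin{equation}\label{Ldot}
\dot L(z)=\delta\,\bigl(e_3\cdot M(z)-2\bigr)\qquad\text{if } z_{31}=\beta,\ z_{32}=0 .
\end{equation}
Let $g(\theta)=\nu(\theta)+\beta\cos\theta\,e_3$ and $u_0=rg=V+\beta x_1e_3$. Denote $\nabla u_0$ by $A_0(\theta)$. By \eqref{V1} and \eqref{Ldot}, $\dot L(A_0)=0$.

For $\beta=0$ we have $L_0(A_0)-L_s(A_0)=2(1-\cos s)$. For small $\beta$ the left-hand side is a $C^2$-small perturbation of this function of $s$, and it still has a double zero at $s=0$. So
\begin{equation}\label{loop}
L_0(A_0(\theta))-L_s(A_0(\theta))\geq1-\cos s\qquad\text{for all }\theta,s .
\end{equation}

For a periodic function $k\colon\R\to\R^3$ we write $\dot k=\Omega_1k-2k'$. We also put $a=g+g''=-3\nu$ and
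\[
Y_0=\dot g,\qquad Z_0=2\dot g'+2a .
\]
For $\beta=0$ these fields are $Y_0=\sin2\theta\,e_3-2\nu'$ and $Z_0=4\cos2\theta\,e_3+10\nu$. Hence for small $\beta$,
\begin{equation}\label{free}
Y_0\times Z_0\neq0\ \text{ everywhere},\qquad (Y_0\times Z_0)\cdot a\neq0\ \text{ at }\theta=0 .
\end{equation}

We now fix $\beta>0$ so that \eqref{loop} and \eqref{free} hold. \emph{From here on, $c$ and the constants in $O(\cdot)$ depend only on $\beta$.} Three further parameters will be chosen, in this order: a large $\Lambda\geq1$, a large $\kappa\geq\Lambda$, and a small $\eps>0$ with $\eps\kappa\leq1$.

\subsection{The stress}
The map \eqref{defu} is $u=rR_sg(\alpha)$, where $s=\eps\log r$ and $\alpha=\theta-2s$. Given a periodic function $h\colon\R\to\R^3$, define in the same way $w=rR_sh(\alpha)$. Let $\sigma$ be the divergence-free field with $\sigma e_r=r^{-1}\partial_\theta w$ and $\sigma e_\theta=-\partial_rw$. Then $\nabla u=R_sA(\alpha)Q_s^{-1}$ and $\sigma=R_s\sigma(\alpha)Q_s^{-1}$, where, in the polar frame at the angle $\alpha$,
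\begin{equation}\label{Asigma}
A(\alpha)=(g+\eps\dot g)\otimes e_r+g'\otimes e_\theta,\qquad
\sigma(\alpha)=h'\otimes e_r-(h+\eps\dot h)\otimes e_\theta .
\end{equation}
We regard $A$ and $\sigma$ as functions of $y=(s,\alpha)\in\T$, by setting $A(y)=R_sA(\alpha)Q_s^{-1}$ and likewise for $\sigma$. For $\eps=0$ and
\[
h=h_0:=g\times p_0-\Sigma e_\theta ,
\]
formula \eqref{Asigma} gives $\sigma(\alpha)=L_0'(A_0(\alpha))$.

\begin{lemma}\label{stress}
For small $\eps$ there exist periodic functions $h=h_\eps(\alpha)$ and $f=f_\eps(\alpha)$, smooth in $(\eps,\alpha)$ and equal to $h_0$ and $L_0(A_0)$ at $\eps=0$, such that
\begin{equation}\label{exact}
\mathrm df=\sigma\cdot\mathrm dA\quad\text{on }\T .
\end{equation}
Moreover, at $s=0$,
\begin{equation}\label{hess}
\sigma'\cdot A'-2p_0\cdot M(A')=6\delta\eps+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{exact} we need
\begin{equation}\label{two}
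\sigma\cdot\X A=0\ \text{ for all }\alpha,\qquad\text{and}\qquad\int_0^{2\pi}\sigma\cdot A'\dd\alpha=0 .
\end{equation}
Both conditions hold for $\eps=0$ and $h=h_0$, since then $\sigma\cdot\X A=-\dot L(A_0)=0$ and $\sigma\cdot A'=(L_0(A_0))'$.

By \eqref{Asigma}, $\sigma\cdot\X A$ is a linear first order expression in $h$. We may write it as
\[
\mathcal P_\eps h=(h\cdot Y_\eps)'-h\cdot Z_\eps ,
\]
with $Y_\eps$, $Z_\eps$ smooth in $(\eps,\alpha)$. For $\eps=0$ it equals $h'\cdot\dot g-h\cdot(\dot g'+2a)$, so $Y_0$ and $Z_0$ are the fields in \eqref{free}. For small $\eps$ choose $Z^*_\eps$, smooth in $(\eps,\alpha)$, with $Z_\eps^*\cdot Y_\eps=0$ and $Z_\eps^*\cdot Z_\eps=1$. Let $\chi\geq0$ be a nonzero bump function supported near $\alpha=0$. For every $\lambda\in\R$,
\[
h=h_0+(\mathcal P_\eps h_0)Z_\eps^*+\lambda\chi\,Y_\eps\times Z_\eps
\]
solves $\mathcal P_\eps h=0$.

The integral in \eqref{two} is affine in $\lambda$. Its slope at $\eps=0$ is $-\int\chi\,(Y_0\times Z_0)\cdot a$, which is nonzero by \eqref{free}. So the integral vanishes for exactly one $\lambda=\lambda(\eps)$, and this is a smooth function with $\lambda(0)=0$. We let $f(\alpha)=L_0(A_0(0))+\int_0^\alpha\sigma\cdot A'$.

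To prove \eqref{hess}, differentiate \eqref{Asigma}:
\[
A'=\eps\dot g'\otimes e_r+(a+\eps\dot g)\otimes e_\theta,\qquad
\sigma'=(h+h''+\eps\dot h)\otimes e_r-\eps\dot h'\otimes e_\theta .
\]
We have
\[
h_0+h_0''=a\times p_0,\qquad \dot h_0'=\dot g'\times p_0+\dot L'(A_0)e_r ,
\]
where $\dot L'(A_0)e_r=g'\times\Omega_1p_0+(\X\Sigma)e_r$. Hence, up to terms $O(\eps^2)$,
\[
\sigma'\cdot A'=2\eps\,p_0\cdot(\dot g'\times a)-\eps\,\dot L'(A_0)\cdot(a\otimes e_r),\qquad M(A')=\eps\,\dot g'\times a .
\]
The third row of $a\otimes e_r$ vanishes. So \eqref{Ldot} gives
\[
\dot L'(A_0)\cdot(a\otimes e_r)=\delta\,e_3\cdot(a\times\nu')=-6\delta .\qedhere
\]
\end{proof}

\subsection{Supporting functions}
For $y=(s,\alpha)$, let $\xi^{\perp,y}$ be the component of $\xi\in\M$ orthogonal to $R_s\tau(\alpha)Q_s^{-1}$. We complete the data for Lemma~\ref{extend} by setting
\begin{equation}\label{pq}
p(y)=p(s)=R_s(p_0-\eps\kappa e_3),\qquad q_y(\xi)=\eps\Bigl(\tfrac3{10}\delta|\xi|^2+\Lambda|\xi^{\perp,y}|^2\Bigr).
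\end{equation}

\begin{proposition}\label{support}
For each $\Lambda\geq1$, inequality \eqref{gap} holds for some $\gamma>0$, provided that $\kappa\geq\kappa_0(\Lambda)$ and $0<\eps\leq\eps_0(\Lambda,\kappa)$.
\end{proposition}

\begin{proof}
By the group invariance we may take $y=(0,\alpha)$ and $y'=(s,\alpha+t)$ with $|s|,|t|\leq\pi$. Put $\xi=A(y')-A(y)$ and
\[
I=f(y')-f(y)-\sigma(y)\cdot\xi-p_0\cdot M(\xi),\qquad \omega=s^2+|st|+\eps t^2 .
\]
The functions $I$, $|\xi|^2$, $|\xi^{\perp,y}|^2$ and $M(\xi)$ are smooth in $(\eps,\alpha,s,t)$. They vanish to second order at $s=t=0$; for $I$ this is \eqref{exact}. Any such function differs by $O(\omega)$ from its value at $\eps=s=0$. Therefore \eqref{V1} and \eqref{V2} give
\[
|\xi|^2\leq9t^2+c|t|^3+c\omega,\qquad|\xi^{\perp,y}|^2\leq ct^4+c\omega,\qquad e_3\cdot M(\xi)\geq t^4/c-c\omega .
\]

Write $I=I_0+\eps I_1$, where $I_0$ is the value at $\eps=0$. Then $I_1$ is again smooth and vanishes to second order at $s=t=0$. For $\eps=0$ we have $I_0=L_s(A(y'))-L_0(A(y'))$, so by \eqref{loop} and invariance
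\[
I_0\geq1-\cos s\geq s^2/5 .
\]
Also $I_0=0$ for $s=0$, and $\partial_t^2I$ at $s=t=0$ is the left-hand side of \eqref{hess}. Hence
\[
I_1\geq3\delta t^2-c|t|^3-c\omega .
\]
Altogether,
\begin{align*}
f(y')-P_y(A(y'))&=I+\eps\kappa\,e_3\cdot M(\xi)-q_y(\xi)\\
&\geq\frac{s^2}5+\eps\Bigl(\frac3{10}\delta t^2-c|t|^3+\Bigl(\frac\kappa c-c\Lambda\Bigr)t^4-c\kappa\,\omega\Bigr).
\end{align*}
For $\kappa\geq\kappa_0(\Lambda)$ the first three terms in the bracket add up to at least $\delta t^2/5$. For small $\eps$, Young's inequality then bounds the whole expression from below by $(s^2+\eps\delta t^2)/10$.
\end{proof}

We let $F$ be the integrand provided by Lemma~\ref{extend}. Note that the bound $K$ in that lemma can be taken to depend only on $\beta$.

\begin{remark}\label{rem:well}
\rm By \eqref{F1}, $F'=\sigma$ on the torus $A(\T)$. No null Lagrangian $N(z)=\tilde p\cdot M(z)+\tilde\Sigma\cdot z$ has $N'=F'$ there. Otherwise, differentiating in $\alpha$ would give
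\[
a\times(R_s^{-1}\tilde p-p_0)=O\bigl(\eps(1+|\tilde p|)\bigr)\qquad\text{for all }\alpha,s .
\]
Since $R_\pi p_0=-p_0$, this is impossible for small $\eps$. So the torus is not a well of $F-N$ for any $N$.
\end{remark}

\begin{remark}\label{rem:two}
\rm The sign in \eqref{hess} is that of $e_3\cdot\Omega_1p_0=\delta$, the derivative of the pressure in the direction normal to the plane of the double covering. For $N=2$ the pressure is a scalar. The same sign condition would make it strictly monotone along the loop, so the loop could not close.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has three steps. Until the end of the last one, $v\colon\R^2\to\R^3$ is a fixed Lipschitz map. We now regard $f$ and $\sigma$ as functions of $x$, through $y(x)=(\eps\log r,\theta-2\eps\log r)$. Thus $f=F(\nabla u)$.

We use no property of $F$ other than \eqref{F1} and \eqref{F2}. These are invariant under $z\mapsto R_szQ_s^{-1}$, and
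\begin{equation}\label{sym}
u(\lambda Q_sx)=\lambda R_su(x)\qquad\text{for }s=\eps\log\lambda ,
\end{equation}
with the same identity for $w$. So any disc may be rescaled to radius one.

\subsection{Comparison with translates}
For $b\in\R^2$ put $u_b=u(\cdot-b)$, define $f_b$ and $\sigma_b$ likewise, and let $\varphi_b=v-u_b$. For a disc $D$ and a \emph{constant} vector $p\in\R^3$ define
\[
\B(D,b,p)=\int_D\bigl(f_b+\sigma_b\cdot\nabla\varphi_b+p\cdot M(\nabla\varphi_b)\bigr)\dd x .
\]
Since $\operatorname{div}\sigma=0$ and $M$ is a null Lagrangian,
\begin{equation}\label{top}
\B(D,0,p)=\int_DF(\nabla u)\dd x\qquad\text{if }v=u\text{ on }\partial D .
\end{equation}

The fields $f$, $\sigma$ and $\nabla u$ are bounded and belong to $W^{1,1}_{\rm loc}$, so $\B$ is $C^1$ in $b$. Let us compute the derivative at $b=0$ in a direction $e$, assuming $0\notin\partial D$. By \eqref{exact}, $\partial_ef=\sigma\cdot\nabla\partial_eu$, and the corresponding two terms cancel. Moreover, with the scalar product of $\R^3$ understood in the wedge product,
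\[
\sigma\cdot\nabla\varphi\dd x=\mathrm d\varphi\wedge\mathrm dw,\qquad p\cdot M(\nabla\varphi)\dd x=\tfrac12\,\mathrm d\varphi\wedge\mathrm d(\varphi\times p).
\]
By Stokes' theorem,
\begin{equation}\label{deriv}
e\cdot\nabla_b\B(D,0,p)=-\int_D\mathrm d\varphi_0\wedge\mathrm d\,\partial_e(w-u\times p)=\oint_{\partial D}\partial_e(w-u\times p)\cdot\mathrm d\varphi_0 .
\end{equation}

We abbreviate $p[\rho]=p(\eps\log\rho)$, with $p(s)$ as in \eqref{pq}. Since $\eps\kappa\leq1$,
\begin{equation}\label{plip}
|p[\rho]-p[\rho']|\leq c\,\eps\,|\log(\rho/\rho')| .
\end{equation}

\begin{lemma}\label{disc}
There is a constant $c_*$, depending only on $\beta$, such that for $D=B_\rho(b')$ and $|b-b'|\leq\rho/2$,
\[
\int_DF(\nabla v)\dd x\geq\B(D,b,p[\rho])-c_*\eps\rho^2 .
\]
\end{lemma}

\begin{proof}
Where $|\nabla v|\geq2K+2$, the integrand of $\B$ is at most $F(\nabla v)$, by \eqref{F2}. At the other points, \eqref{F1} and \eqref{plip} show that it exceeds $F(\nabla v)$ by at most $c\,\eps|\log(|x-b|/\rho)|$. Integrate over $D$.
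\end{proof}

\subsection{The estimate on an annulus}
Put $\mu=4c_*+1$, which also depends only on $\beta$. The next proposition is the core of the proof. It shows that the change of pressure across an annulus can be absorbed when the centre is almost critical for $\B$.

\begin{proposition}\label{annulus}
The parameters $\Lambda$, $\kappa$, $\eps$ can be chosen, subject to Proposition~\ref{support} and independently of $v$, so that the following holds. Let $D=B_\rho(b')$ and $D'=B_{\rho'}(b)$, where $|b-b'|<\rho/2$ and $\rho'=e^{-10}\rho$. Suppose that
\begin{equation}\label{crit}
|\nabla_b\B(D,b,p[\rho])|\leq2\mu\eps|b-b'| .
\end{equation}
Then
\[
\int_{D\setminus D'}F(\nabla v)\dd x\geq\B(D,b,p[\rho])-\B(D',b,p[\rho'])+\frac{\eps\delta}{100}\int_{D\setminus D'}|\nabla\varphi_b|^2\dd x-\eps|b-b'|^2 .
\]
\end{proposition}

\begin{proof}
By translation and \eqref{sym} we may assume $b=0$ and $\rho=1$. Write $\varphi=v-u$, $\xi=\nabla\varphi$, $p=p[1]$ and $p'=p[\rho']$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to $\tau(\theta)$, and put
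\[
U=\|\xi\|_{L^2(D\setminus D')},\qquad W=\|\xi^\perp\|_{L^2(D\setminus D')} .
\]
We have $|\xi e_r|\leq|\xi^\perp|$, and hence
\begin{equation}\label{Mperp}
|M(\xi)|\leq|\xi|\,|\xi^\perp| .
\end{equation}

\noindent\emph{Step 1. The gain.}
On $D\setminus D'$ we have $|s|\leq10\eps$. Thus $|p(s)-p|\leq c\eps$ and $|\xi^{\perp,y(x)}|^2\geq\frac12|\xi^\perp|^2-c\eps^2|\xi|^2$. Integrating $F(\nabla v)\geq P_{y(x)}(\nabla v)$ and using \eqref{Mperp}, we obtain
\begin{equation}\label{gain}
\begin{split}
\int_{D\setminus D'}F(\nabla v)\dd x\geq{}&\B(D,0,p)-\B(D',0,p')-(p-p')\cdot\int_{D'}M(\xi)\dd x\\
&+\eps\Bigl(\bigl(\tfrac3{10}\delta-c\Lambda\eps^2\bigr)U^2+\tfrac\Lambda2W^2-cUW\Bigr).
\end{split}
\end{equation}

\noindent\emph{Step 2. The translation mode is small.}
Let $\psi_r(\theta)=\varphi(re^{i\theta})$. We claim that
\begin{equation}\label{orth}
|O(\psi_r)|\leq cW+\frac c\kappa\bigl(U+|b'|\bigr)\qquad\text{for }\rho'<r<\tfrac12 .
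\end{equation}
On $\{\frac12\leq|x|\leq\frac32\}$, which contains $\partial D$, we have in the $C^2$ norm
\[
u=u_0+O(\eps),\qquad w=u_0\times p_0-\Sigma Jx+O(\eps).
\]
Since $p=p_0-\eps\kappa e_3$ and $u_0\times e_3=V\times e_3$, it follows that
\[
w-u\times p=-\Sigma Jx+\eps\kappa\,V\times e_3+O(\eps).
\]
Insert this into \eqref{deriv}. The linear term contributes nothing. The error term contributes at most $c\eps U$, by integration by parts and the trace and Poincar\'e inequalities on the collar $\{\frac34<|x-b'|<1\}\subset D\setminus D'$. So \eqref{crit} gives, for unit vectors $e$,
\[
\Bigl|\oint_{\partial D}e_3\cdot(\partial_eV\times\mathrm d\varphi)\Bigr|\leq\frac c\kappa\bigl(U+|b'|\bigr).
\]
The field $\partial_eV$ depends only on $\theta$. Hence the exterior derivative of the $1$-form in this integral involves only $\partial_r\varphi$, and on $D\setminus D'$ it is bounded by $c|\xi^\perp|$. Stokes' theorem on $D\setminus B_r$ proves \eqref{orth}.

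\smallskip
\noindent\emph{Step 3. The loss.}
By \eqref{area} and \eqref{Mperp}, $\int_{D'}M(\xi)\dd x$ differs from $\A(\psi_r)$ by at most $UW$ for each $r\in(\rho',\frac12)$. We average over this interval with respect to $\mathrm dr/r$, which has total mass $T=10-\log2$. Observe that
\[
\int_{\rho'}^{1/2}\|\psi_r'\|^2\frac{\mathrm dr}r\leq U^2,\qquad\int_{\rho'}^{1/2}\|(\psi_r')_\perp\|^2\frac{\mathrm dr}r\leq W^2 .
\]
By \eqref{pdot}, $p-p'=10\eps\bigl(\delta e_3-e_2+O(\eps\kappa)\bigr)$. Lemma~\ref{circle} and \eqref{orth} therefore give
\begin{equation}\label{loss}
(p-p')\cdot\int_{D'}M(\xi)\dd x\leq\eps\Bigl(\frac{10\,\delta}{4T}U^2+cUW+cW^2+c\eps\kappa U^2+\frac c{\kappa^2}\bigl(U^2+|b'|^2\bigr)\Bigr).
\end{equation}

\smallskip
\noindent\emph{Step 4. Choice of the parameters.}
We have $10/(4T)<0.27$. First take $\Lambda$ so large that the terms $cUW$ and $cW^2$ in \eqref{gain} and \eqref{loss} add up to at most $\frac{\delta}{100}U^2+\frac\Lambda2W^2$. Next take $\kappa\geq\max\{\Lambda,\kappa_0(\Lambda)\}$ with $c/\kappa^2\leq\min\{1,\delta/200\}$. Finally take $\eps\leq\min\{1/\kappa,\eps_0(\Lambda,\kappa)\}$ so small that $c\Lambda\eps^2+c\eps\kappa\leq\delta/200$. The assertion now follows from \eqref{gain} and \eqref{loss}.
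\end{proof}

\subsection{Iteration and conclusion}
Suppose that $v=u$ on $\partial B_1$. Put $\rho_k=e^{-10k}$, $p_k=p[\rho_k]$ and $b_{-1}=b_0=0$. We choose centres $b_k$ inductively, writing
\[
D_k=B_{\rho_k}(b_{k-1}),\qquad d_k=|b_k-b_{k-1}|,\qquad\B_k=\B(D_k,b_k,p_k).
\]
For $k\geq1$, let $b_k$ be a maximum point of
\[
b\mapsto\B(D_k,b,p_k)-\mu\eps|b-b_{k-1}|^2\qquad\text{on }\ |b-b_{k-1}|\leq\rho_k/2 .
\]
If $d_k=\rho_k/2$, we stop. In either case, comparison with $b=b_{k-1}$ gives
\begin{equation}\label{recentre}
\B(D_k,b_{k-1},p_k)\leq\B_k-\mu\eps d_k^2 .
\end{equation}

If $k\geq1$ and $d_k<\rho_k/2$, the maximum is interior, so \eqref{crit} holds for $D=D_k$ and $b=b_k$. It also holds for $k=0$, by \eqref{deriv}, because $\varphi_0=0$ on $\partial D_0$. In both cases Proposition~\ref{annulus} applies with $D'=D_{k+1}$. Together with \eqref{recentre} it yields
\[
\int_{D_k\setminus D_{k+1}}F(\nabla v)\dd x\geq\B_k-\B_{k+1}+\mu\eps d_{k+1}^2-\eps d_k^2+\frac{\eps\delta}{100}\int_{D_k\setminus D_{k+1}}|\nabla\varphi_{b_k}|^2\dd x .
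\]
Let $m\geq1$ be an index for which $b_m$ has been defined. Sum these inequalities over $k<m$, and add Lemma~\ref{disc} for $D_m$. Using $\mu\geq1$, $d_0=0$ and \eqref{top}, we arrive at
\[
\int_{B_1}\bigl(F(\nabla v)-F(\nabla u)\bigr)\dd x\geq\frac{\eps\delta}{100}\int_{B_1\setminus B_{\rho_1}}|\nabla v-\nabla u|^2\dd x+\eps\bigl(\mu d_m^2-c_*\rho_m^2\bigr).
\]
If the process stops at $m$, the last term is nonnegative, since $\mu>4c_*$. If it never stops, that term tends to zero as $m\to\infty$. So it can be dropped.

By \eqref{sym}, and by density and the quadratic growth of $F$, we conclude that for all $\rho>0$ and all $v\in u+W^{1,2}_0(B_\rho,\R^3)$,
\begin{equation}\label{final}
\int_{B_\rho}\bigl(F(\nabla v)-F(\nabla u)\bigr)\dd x\geq\frac{\eps\delta}{100}\int_{B_\rho\setminus B_{e^{-10}\rho}}|\nabla v-\nabla u|^2\dd x .
\end{equation}
Thus $u$ is a minimizer on every disc $B_\rho$. If $v$ has the same energy, then $v=u$ on the annulus in \eqref{final}. Hence $v$ is a competitor of equal energy on $B_{e^{-10}\rho}$, and repeating the argument gives $v=u$ almost everywhere. For a general bounded open set $\Omega$, extend $v$ by $u$ to a disc $B_\rho\supset\Omega$. The proof is complete.\hfill$\square$

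\section{Other growth conditions}\label{sec:ext}

We prove Theorem~\ref{thm:growth} by Lipschitz truncation, an approach to modifying quasiconvex integrands at infinity that goes back to \textsc{Zhang} \cite{Zhang}. Let $\mathbb B$ be the unit disc, and let $H^{\rm qc}$ denote the quasiconvex envelope of an integrand $H$. We use two known facts.

\begin{itemize}
\item[(a)] For $\varphi\in W^{1,1}_0(\mathbb B,\R^3)$ and $\lambda>0$ there is $\varphi_\lambda\in W^{1,\infty}_0(\mathbb B,\R^3)$ with $|\nabla\varphi_\lambda|\leq C\lambda$ and
\[
|\{\varphi\neq\varphi_\lambda\}|\leq\frac C\lambda\int_{\{|\nabla\varphi|>\lambda\}}|\nabla\varphi|\dd x ,
\]
where $C$ is an absolute constant; see \cite{DHM}.
\item[(b)] If $H\geq0$ is continuous and of linear growth, then $\int H$ and $\int H^{\rm qc}$ have the same infimum on every $W^{1,1}$ Dirichlet class on $\mathbb B$. For affine data with gradient $z$, this infimum is $|\mathbb B|H^{\rm qc}(z)$; see \cite[Chapters 6 and 9]{Dac}.
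\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Adding a constant, we may assume $F\geq1$. Fix $R>4\|\nabla u\|_\infty$. Compose $E_p$ with a suitable smooth, convex, nondecreasing function. This gives a smooth convex $\Theta\geq0$ with
\[
\Theta=0\ \text{ for }|z|\leq R/4,\qquad\Theta=E_p-c_0>0\ \text{ for }|z|\geq R/2 ,
\]
where $c_0$ is a constant. The function $\Delta=E_p-c_0-\Theta$ is smooth and supported in $\{|z|\leq R/2\}$. Fix $\ell\in(0,1)$ so small that $F_1=F-\ell\Delta$ is nonnegative and polyconvex, and $\Theta(z)\geq\ell\sup|\Delta|$ for $|z|\geq R$.

Take a cut-off function $\chi\in C_c(\M,[0,1])$ equal to one for $|z|\leq4R$. For $\Phi\in\{F,F_1\}$ put
\[
H_\Phi(z)=\chi(z)\Phi(z)+L(|z|-R)_+ .
\]
Let $v_0$ be Lipschitz with $|\nabla v_0|\leq R$, let $\varphi\in W^{1,1}_0(\mathbb B,\R^3)$, and apply (a) with $\lambda=3R$. Where $|\nabla\varphi|\leq3R$, we have $H_\Phi\geq\Phi$ at $\nabla v_0+\nabla\varphi$. Elsewhere, $H_\Phi(\nabla v_0+\nabla\varphi)\geq\frac L3|\nabla\varphi|$. The function $\Phi(\nabla v_0+\nabla\varphi_\lambda)$ is bounded independently of $v_0$ and $\varphi$. So for $L$ large,
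\[
\int_{\mathbb B}H_\Phi(\nabla v_0+\nabla\varphi)\dd x\geq\int_{\mathbb B}\Phi(\nabla v_0+\nabla\varphi_\lambda)\dd x .
\]

We use this twice, each time together with (b). For $\Phi=F_1$ and affine $v_0$, it shows that $G_1=(H_{F_1})^{\rm qc}$ equals $F_1$ for $|z|\leq R$. For $\Phi=F$ and $v_0=u$, it shows with Theorem~\ref{thm:main} that
\begin{equation}\label{relaxed}
\int_{\mathbb B}(H_F)^{\rm qc}(\nabla v)\dd x\geq\int_{\mathbb B}F(\nabla u)\dd x\qquad\text{for all }v\in u+W^{1,1}_0(\mathbb B,\R^3).
\end{equation}
Since $H_{F_1}=H_F-\ell\Delta$, we also have $G_1\geq(H_F)^{\rm qc}-\ell\sup|\Delta|$.

Let $\phi$ be a product of even one-dimensional mollifiers. Then $G_1*\phi$ is smooth and quasiconvex. It is at least $G_1$, because $G_1$ is separately convex. Take $\chi_1\in C_c^\infty(\{|z|<R\},[0,1])$ equal to one for $|z|\leq R/2$, and put
\[
G=\chi_1G_1+(1-\chi_1)\,G_1*\phi+\ell\Delta+\Theta .
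\]
This integrand is smooth, and $|G|$ is bounded by a multiple of $E_p$. It equals $F$ for $|z|\leq R/4$. It is at least $(H_F)^{\rm qc}$ everywhere: for $|z|\leq R$ we have $G\geq F=H_F$, and for $|z|\geq R$ we have $G\geq G_1+\Theta$. By \eqref{relaxed}, $u$ minimizes $\int G(\nabla v)\dd x$.

Finally,
\[
G-\tfrac\ell2E_p=G_1*\phi+\Bigl(\chi_1(G_1-G_1*\phi)+\tfrac\ell2E_p\Bigr)+(1-\ell)\Theta-\ell c_0 .
\]
The term $\chi_1(G_1-G_1*\phi)$ has compact support and tends to zero in $C^2$ as the support of $\phi$ shrinks. Since $E_p''>0$, the bracket is then convex. Hence $G-\frac\ell2E_p$ is quasiconvex.

For $p=1$, minimality extends to $\mathrm{BV}$ competitors. Indeed, these are area-strict limits of $W^{1,1}$ maps with the same trace, and the integral is continuous along such sequences \cite[Lemmas 2.1 and 2.2]{GK}.
\end{proof}

\end{document}
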